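\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}[block]{\centering\Large}{\thesection}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Inscription of Trapezoids in Periodic and Recurrent Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

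\begin{document}
\maketitle

\begin{abstract}
We prove that a trapezoid has an orientation-preserving balanced inscription in every pair of disjoint periodic curves if and only if it is isosceles. For isosceles trapezoids we weaken periodicity to recurrence, which allows two curves with unrelated periods, and we find two inscriptions per period in every rectifiable periodic pair. The positive results come from a bound, independent of the period, on the spectral invariants of an explicit generating function. The counterexamples are analytic perturbations of two parallel lines.
\end{abstract}

\section{Introduction}

Call a continuous embedding $\gamma\colon\R\to\C$ \emph{periodic}, with period $\ell>0$, if $\gamma(t+1)=\gamma(t)+\ell$ for all $t$. Tao \cite{Tao} conjectured that two disjoint curves with a common period contain the vertices of a square, and Hugelmeyer \cite{Hug} proved this. Naseri Sadr \cite{NS1} extended the result to all isosceles trapezoids, found two inscriptions per period for generic smooth pairs, and asked whether existence persists for every trapezoid. More recently, Naseri Sadr \cite{NS2} and, for squares, Valerio \cite{Val} treated four curves subject to an area relation. All of these theorems concern isosceles trapezoids and curves with a common period. We show that the first restriction is necessary and the second is not.

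Two parallel lines inscribe no quadrilaterals other than trapezoids. Up to an orientation-preserving similarity, a trapezoid is $Q=Q(a,b,m)$ with $0<a\le b$, $m\in\R$, and vertices
\[
q_1=-\tfrac a2,\qquad q_2=\tfrac a2,\qquad q_3=m+i+\tfrac b2,\qquad q_4=m+i-\tfrac b2.
\]
The labels are part of the data, so a parallelogram comes with a choice of bases. The mirror image of $Q$ is $Q(a,b,-m)$, and $Q$ is \emph{isosceles} when $m=0$.

\begin{defi}\label{def:insc}
A \emph{balanced inscription} of $Q$ in a pair $(K_1,K_2)$ of subsets of $\C$ is a quadruple $p_j=z+q_jw$, where $z,w\in\C$ and $w\ne0$, such that $p_1,p_2\in K_1$ and $p_3,p_4\in K_2$. Its \emph{position} is $\re z$.
\end{defi}

This is the notion of \cite{NS1}, with the similarity required to preserve orientation as in \cite{AA}. The requirement has no effect on isosceles trapezoids, and we remove it for most others in Theorem \ref{thm:strong}.

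\begin{defi}
A \emph{spanning set} is a closed connected subset of a strip $\{|\im p|\le N\}$ that projects onto the real axis. A pair $(K_1,K_2)$ of spanning sets is \emph{recurrent} if there are real numbers $t_n$ with $|t_n|\to\infty$ such that, for $k=1,2$, every accumulation point of a sequence $p_n\in K_k-t_n$ lies in $K_k$.
\end{defi}

\begin{thm}\label{thm:main}
The following are equivalent for a trapezoid $Q$.
\begin{enumerate}[(1)]
\item $Q$ is isosceles.
\item Every recurrent pair of disjoint spanning sets admits infinitely many balanced inscriptions of $Q$.
\item Every pair of disjoint curves with a common period admits a balanced inscription of $Q$.
\item Every pair of disjoint locally rectifiable curves with a common period $\ell$ admits two balanced inscriptions of $Q$ that do not differ by a translation in $\ell\Z$.
\end{enumerate}
When $Q$ is not isosceles, there is a counterexample to (3) formed by the graphs of two trigonometric polynomials with arbitrarily small slopes.
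\end{thm}

\begin{cor}\label{cor:periods}
Two disjoint periodic curves, with arbitrary and possibly incommensurable periods, admit a balanced inscription of every isosceles trapezoid.
\end{cor}

The implication (1)$\Rightarrow$(3) is the existence theorem of \cite{NS1}; our proof does not use it. The number two in (4) is optimal. Recurrence cannot be dropped from (2), because the real axis and the graph of a bounded, positive, strictly increasing function admit no balanced inscription at all. There is nevertheless a statement that holds for every pair. For $x\in\R$, define the \emph{defect}
\[
d(x)=\inf_{\re z=x,\ w\in\C}\ \max\big\{\dist(p_1,K_1),\dist(p_2,K_1),\dist(p_3,K_2),\dist(p_4,K_2)\big\},\qquad p_j=z+q_jw.
\]

\begin{thm}\label{thm:defect}
Let $Q=Q(a,b,0)$, and let $K_1,K_2$ be disjoint spanning sets in $\{|\im p|\le N\}$. If $I\subset\R$ is an interval, bounded or not, that contains the position of no balanced inscription of $Q$, then
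\[
\int_I d(x)\,dx\le 2a(1+b^{-2})N^2.
\]
\end{thm}

Our last theorem allows reflections, or arbitrary distributions of the vertices between the curves, or both. Part (i) gives a negative answer to \cite[Question 1.1]{NS1} under either convention on orientation. Part (iii) covers almost every trapezoid.

\begin{thm}\label{thm:strong}
Let $Q=Q(a,b,m)$ with $a<b$ and $m\ne0$. In each case below there are disjoint real analytic curves $\gamma_1,\gamma_2$ with a common period and the stated property.
\begin{enumerate}[(i)]
\item If neither $a/m$ nor $b/m$ is an even integer, and they are not both odd integers, then $(\gamma_1,\gamma_2)$ admits no balanced inscription of $Q$ or of its mirror image.
\item If $b/a\notin\Z$, then no orientation-preserving similarity takes the vertices of $Q$ into $\gamma_1\cup\gamma_2$.
\item If $b/a\notin\Z$ and $m\notin\Q a+\Q b$, then no similarity takes the vertices of $Q$ into $\gamma_1\cup\gamma_2$.
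\end{enumerate}
\end{thm}

Some arithmetic condition is unavoidable for curves of small slope: when $b=2|m|$, every such periodic pair admits a balanced inscription of $Q$ or of its mirror image (Proposition \ref{prop:exception}). We leave the following open.

\begin{que}
Is there a non-isosceles trapezoid, necessarily excluded by Theorem \ref{thm:strong}(iii), that has a similar copy in the union of every disjoint periodic pair? Does (4) hold without rectifiability?
\end{que}

The use of Lagrangian intersections in peg problems goes back to Greene and Lobb \cite{GL1}, and in the periodic setting to \cite{Hug,NS1}. We replace Floer homology by generating functions and Viterbo's spectral invariants \cite{Vit}. The idea of estimating such invariants through their derivative along a deformation appears in \cite{GL2}, and our treatment of rectifiable curves follows Asano and Ike \cite{AI} in using the convergence of primitives of $y\,dx$. The main new point is that the gap between the two invariants is bounded above by the width of the strip alone, and below by the integral of the defect. The counterexamples come from computing the error term, for $m\neq0$, in the area identity that underlies Tao's approach \cite{Tao}.

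\section{Symplectic Setting}

In this section and the next, $Q=Q(a,b,0)$. We write $z=x+iy$ and $w=u+iv$.

\begin{lem}\label{lem:defect}
For spanning sets in $\{|\im p|\le N\}$, the defect is $1$-Lipschitz. The infimum defining $d(x)$ is attained, and every minimizer has its vertices within distance $CN$ of $x$, where $C$ depends only on $Q$. If the sets are disjoint, then $d(x)=0$ exactly when $x$ is the position of a balanced inscription.
\end{lem}
\begin{proof}
Horizontal translation gives the Lipschitz bound. Taking $z=x$ and $w=0$ gives $d(x)\le N$, so we need only consider quadruples with $|\im p_j|\le2N$. For these, the numbers
\[
y=\tfrac12\im(p_1+p_2),\qquad u=\tfrac12\im(p_3+p_4-p_1-p_2),\qquad v=\tfrac1b\im(p_3-p_4)
\]
are bounded by multiples of $N$. Finally, if $d(x)=0$ and the sets are disjoint, a minimizer has $w\ne0$.
\end{proof}

Let $S^1=\R/\ell\Z$. A smooth function $S\colon S^1\times\R^n\to\R$ is \emph{quadratic at infinity} if $\partial_\xi(S-\mathfrak q)$ is bounded for some nondegenerate quadratic form $\mathfrak q(\xi)$ on $\R^n$. A point is \emph{fiber-critical} if $\partial_\xi S=0$ there.

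We use the existence theorem of Laudenbach and Sikorav \cite{LS,Sik}, in the following form (see also \cite{The}). If $L\subset T^*S^1$ is Hamiltonian isotopic to the zero section, there is a function $S$, equal to a nondegenerate quadratic form in $\xi$ outside a compact set, whose fiber-critical set is a submanifold mapped diffeomorphically onto $L$ by $(x,\xi)\mapsto(x,\partial_xS)$.

Fix smooth embedded curves $\sigma_1,\sigma_2$ of period $\ell$ in $\{|\im p|\le N\}$. They are allowed to meet each other. Each projects to an essential embedded circle in $\C/\ell\Z=T^*S^1$. After a vertical translation by some $-h_k$, this circle has $\int y\,dx=0$, and is therefore Hamiltonian isotopic to the zero section. Lift its generating function to $\R\times\R^{n_k}$ and add $h_kx$. The resulting function $F_k$ has bounded $\partial_xF_k$, satisfies $F_k(x+\ell;\xi)=F_k(x;\xi)+h_k\ell$, and gives a diffeomorphism
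\begin{equation}\label{eq:gen}
\{\partial_\xi F_k=0\}\longrightarrow\sigma_k,\qquad (x,\xi)\longmapsto x+i\,\partial_xF_k(x;\xi).
\end{equation}
For $s\in[0,1]$, put $x_j=x+s\re(q_jw)$ and define
\begin{equation}\label{eq:S}
S_s(x;u,v,\xi_1,\dots,\xi_4)=\frac{F_2(x_3;\xi_3)-F_2(x_4;\xi_4)}{b}-\frac{F_1(x_2;\xi_2)-F_1(x_1;\xi_1)}{a}+\frac{v^2-u^2}{2}.
\end{equation}
This function is $\ell$-periodic in $x$. It is quadratic at infinity, uniformly in $s$, with fiber variables $(u,v,\xi_1,\dots,\xi_4)$. Let $d_\sigma$ denote the defect of $(\sigma_1,\sigma_2)$.

\begin{lem}\label{lem:crit}
At every fiber-critical point of $S_s$ we have
\begin{equation}\label{eq:ds}
-4b^{-2}N^2s\le\partial_sS_s\le4N^2s.
\end{equation}
At every fiber-critical point of $S_1$ we have $d_\sigma(x)\le\frac a2|\partial_xS_1|$. A critical point of $S_1$ determines a quadruple $p_j=z+q_jw$ with $p_1,p_2\in\sigma_1$ and $p_3,p_4\in\sigma_2$, and its critical value is
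\begin{equation}\label{eq:action}
\frac1b\int_{p_4}^{p_3}y\,dx-\frac1a\int_{p_1}^{p_2}y\,dx+\frac{v^2-u^2}{2},
\end{equation}
where the integrals are taken along $\sigma_2$ and $\sigma_1$.
\end{lem}
\begin{proof}
Let $y_j=\partial_xF_k(x_j;\xi_j)$, with $k=1$ for $j\le2$ and $k=2$ otherwise. At a fiber-critical point, $x_j+iy_j\in\sigma_k$ by \eqref{eq:gen}, so $|y_j|\le N$. Set
\[
\bar u=\tfrac12(y_3+y_4-y_1-y_2),\qquad \bar v=\tfrac1b(y_3-y_4).
\]
Differentiating \eqref{eq:S} gives
\[
\partial_uS_s=s\bar u-u,\qquad \partial_vS_s=v-s\bar v,\qquad \partial_sS_s=u\bar u-v\bar v,\qquad \partial_xS_s=\bar v-\tfrac1a(y_2-y_1).
\]
Hence $\partial_sS_s=s(\bar u^2-\bar v^2)$ at a fiber-critical point, and \eqref{eq:ds} follows.

Now let $s=1$, so that $u=\bar u$ and $v=\bar v$. Take $z=x+\frac i2(y_1+y_2)$. Then $z+q_jw=x_j+iy_j$ for $j=3,4$, while for $j=1,2$ these two points differ by $\pm\frac{ia}2\partial_xS_1$. This proves the bound on $d_\sigma$ and produces the quadruple. Formula \eqref{eq:action} holds because $dF_k$ corresponds to $y\,dx$ under \eqref{eq:gen}.
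\end{proof}

\section{Spectral Invariants}

Let $S$ be quadratic at infinity, and write $S^t=\{S\le t\}$. For large $T$, the Thom isomorphism identifies $H^*(S^T,S^{-T};\mathbb F_2)$ with $H^*(S^1;\mathbb F_2)$, up to a shift in degree. The \emph{spectral invariants} $c_-(S)$ and $c_+(S)$ are the infima of those $t$ for which the generator of $H^0$, respectively $H^1$, is nonzero in $H^*(S^t,S^{-T};\mathbb F_2)$. Write $(S\oplus S')(x;\xi,\xi')=S(x;\xi)+S'(x;\xi')$. We use three properties from \cite[Sections 2 and 3]{Vit}.
\begin{enumerate}[(S1)]
\item $c_\pm(S)$ are critical values of $S$. If there are no fiber variables, then $c_-=\min S$ and $c_+=\max S$.
\item $c_\pm(-S)=-c_\mp(S)$.
\item $c_\pm(S\oplus S')\ge c_\pm(S)+c_-(S')$.
\end{enumerate}
The next lemma is standard, and we include the proof.

\begin{lem}\label{lem:var}
Let $S_s$, $s\in[0,1]$, be a smooth family such that $\partial_\xi(S_s-\mathfrak q)$ and $\partial_sS_s/(1+|\xi|)$ are uniformly bounded, for one nondegenerate form $\mathfrak q$. Let $\lambda$ be a smooth function with $\partial_sS_s\le\lambda(s)$ at every critical point of $S_s$. Then $c_\pm(S_1)\le c_\pm(S_0)+\int_0^1\lambda$. The same holds with both inequalities reversed.
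\end{lem}
\begin{proof}
After subtracting $\int_0^s(\lambda+\eps)$ from $S_s$, with $\eps>0$ arbitrary, it suffices to show that $c_\pm(S_1)\le c_\pm(S_0)$ when $\partial_sS_s<0$ at all critical points. Since $|\nabla S_s|^2$ grows at least quadratically in $\xi$, compactness provides $r>0$ with $\partial_sS_s-r|\nabla S_s|^2<0$ everywhere. The fiber component of $-r\nabla S_s$ grows at most linearly, so the flow of this time-dependent field exists for $s\in[0,1]$. It carries $S_0^t$ into $S_s^t$ for all $s$ and $t$. Being an isotopy from the identity, it respects the Thom isomorphisms. Thus a class that is nonzero at level $t$ for $S_0$ is nonzero at level $t$ for $S_1$. The reversed statement follows from (S2).
\end{proof}

We return to the family \eqref{eq:S}, which satisfies the boundedness hypotheses of Lemma \ref{lem:var}.

\begin{prop}\label{prop:upper}
We have $c_+(S_1)-c_-(S_1)\le2(1+b^{-2})N^2$.
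\end{prop}
\begin{proof}
Consider $F_k(x;\xi)-F_k(x;\xi')$. At a critical point, $(x,\xi)$ and $(x,\xi')$ have the same image under \eqref{eq:gen}, so $\xi=\xi'$. Hence $0$ is the only critical value. It follows that $S_0$ is a $\oplus$-sum of three functions, each of which has $0$ as its only critical value. By (S1) and (S3), $c_\pm(S_0)\ge0$. The same argument applies to $-S_0$, so (S2) gives $c_\pm(S_0)=0$. Lemma \ref{lem:var} and \eqref{eq:ds} now place both $c_\pm(S_1)$ in $[-2b^{-2}N^2,2N^2]$.
\end{proof}

\begin{prop}\label{prop:lower}
If $d_\sigma>0$ on a compact interval $J$ of length less than $\ell$, then
\[
c_+(S_1)-c_-(S_1)\ge\frac1a\int_Jd_\sigma(x)\,dx.
\]
\end{prop}
\begin{proof}
Let $\eps>0$. By rising up to the point that bisects $\int_Jd_\sigma$ and descending afterwards, we find a smooth function $\chi$ on $S^1$, supported in $J$, with
\[
|\chi'|<\tfrac2a\,d_\sigma\ \text{ on }J,\qquad \max\chi\ge\frac1a\int_Jd_\sigma-\eps.
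\]
By Lemma \ref{lem:crit}, the function $S_1+s\chi$ has no critical point over $J$ for $s\in[0,1]$. Its $s$-derivative $\chi$ therefore vanishes at all of its critical points. Lemma \ref{lem:var}, (S3) and (S1) give
\[
c_+(S_1)=c_+(\chi\oplus S_1)\ge\max\chi+c_-(S_1).\qedhere
\]
\end{proof}

\section{Non-isosceles Trapezoids}

In this section $m$ is arbitrary, and we also allow $a>b$. Let $f,g$ be smooth $2\pi$-periodic functions, and fix real numbers $(\alpha,\beta,\mu)$, which we call the \emph{phases}. For each $x$, consider the following system in the unknowns $(y,u,v,\phi)$:
\begin{equation}\label{eq:system}
\begin{aligned}
y\pm\tfrac a2v&=f\big(x\pm\alpha\pm\tfrac a2u\big),\\
Y\pm\tfrac b2v&=g\big(X\pm\beta\pm\tfrac b2u\big)\pm\tfrac b2\phi,
\end{aligned}
\qquad\text{where}\quad X=x+\mu+mu-v,\quad Y=y+u+mv.
\end{equation}

\begin{lem}\label{lem:obstruction}
If $\max(|f'|,|g'|)$ is smaller than a constant depending only on $(a,b,m)$, then \eqref{eq:system} has a unique solution. It is smooth and $2\pi$-periodic in $x$ and in the phases, and it is smooth in any parameter on which $f,g$ depend smoothly. Moreover,
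\begin{equation}\label{eq:area}
\int_{x=0}^{2\pi}\phi\,dX=2m\int_{x=0}^{2\pi}v\,du.
\end{equation}
Suppose the phases are $(aD/2,\,bD/2,\,mD)$ and the graphs of $f$ and $D+g$ are disjoint. Then these graphs admit a balanced inscription of $Q(a,b,m)$ if and only if $\phi$ has a zero.
\end{lem}
\begin{proof}
Take the first two equations and the average of the last two. Their left sides form an invertible linear map of $(y,u,v)\in\R^3$, and their right sides have small Lipschitz constant. The contraction principle gives a unique solution, and the implicit function theorem gives smoothness. The remaining equation determines $\phi$. For the last assertion, put $z=x+iy$ and $w=D+u+iv$. Then \eqref{eq:system} with $\phi=0$ says exactly that the points $z+q_jw$ lie on the required graphs.

To prove \eqref{eq:area}, integrate each equation over a period against the differential of the argument of $f$ or $g$ in that equation, and subtract the equations with opposite signs. The integrals of $f$ and $g$ cancel, leaving
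\begin{equation}\label{eq:two}
\int(y\,du+v\,dx)=0,\qquad \int(Y\,du+v\,dX)=\int\phi\,dX.
\end{equation}
The difference of the two left sides is $\int\big((u+mv)\,du+v(m\,du-dv)\big)=2m\int v\,du$.
\end{proof}

When $m=0$, identity \eqref{eq:area} forces $\phi$ to vanish somewhere for small slopes. When $m\ne0$, we will make $\phi$ a nonzero constant to leading order. Put $G(x)=g(x+\mu)$ and $U=u+mv$, and define
\[
M_ah(x)=\frac{h(x+\alpha)+h(x-\alpha)}2,\qquad \Delta_ah(x)=\frac{h(x+\alpha)-h(x-\alpha)}a.
\]
Define $M_b,\Delta_b$ in the same way from $(b,\beta)$. We take $f$ and $G$ to be polynomials in a small parameter $\eps$ with no constant term, and a subscript $n$ denotes the coefficient of $\eps^n$. Taylor expansion of \eqref{eq:system} gives, up to errors $O(\eps^3)$ that are uniform in $x$,
\begin{equation}\label{eq:expand}
\begin{aligned}
v&=\Delta_af+u\,M_af',\\
U&=M_bG-M_af+(mu-v)M_bG'+\tfrac14u\,(b^2\Delta_bG'-a^2\Delta_af'),\\
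\phi&=\Delta_af-\Delta_bG-u\,(M_bG'-M_af')-(mu-v)\Delta_bG'.
\end{aligned}
\end{equation}
In particular, $v_1=\Delta_af_1$ and $U_1=M_bG_1-M_af_1$. If $\Delta_af_1=\Delta_bG_1$, then $\phi_1=0$, and substituting $u_1=U_1-mv_1$ gives
\begin{equation}\label{eq:phi2}
\phi_2=\Delta_af_2-\Delta_bG_2-U_1U_1'+(1+m^2)v_1v_1'+m(v_1U_1'-U_1v_1').
\end{equation}

\begin{lem}\label{lem:second}
Set
\[
A=\frac{\sin\alpha}a,\qquad B=\frac{\sin\beta}b,\qquad E=A\cos\beta-B\cos\alpha,\qquad R=\tfrac12E^2+2(1+m^2)A^2B^2,
\]
and suppose that $P_1,P_2\in\R$ satisfy
\begin{equation}\label{eq:P}
4P_1A\cos\alpha-4P_2B\cos\beta=R.
\end{equation}
If $f=\eps B\cos x+\eps^2P_1\cos2x$ and $G=\eps A\cos x+\eps^2P_2\cos2x$, then $\phi=2mABE\,\eps^2+O(\eps^3)$.
\end{lem}
\begin{proof}
We have $v_1=\Delta_af_1=\Delta_bG_1=-2AB\sin x$ and $U_1=E\cos x$. Hence
\[
v_1U_1'-U_1v_1'=2ABE,\qquad -U_1U_1'+(1+m^2)v_1v_1'=R\sin2x.
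\]
Also $\Delta_a\cos2x=-4A\cos\alpha\sin2x$ and $\Delta_b\cos 2x=-4B\cos\beta\sin2x$. By \eqref{eq:P}, the terms in $\sin2x$ cancel in \eqref{eq:phi2}.
\end{proof}

Observe that $ABE\ne0$ if and only if
\begin{equation}\label{eq:nondeg}
\sin\alpha\ne0,\qquad\sin\beta\ne0,\qquad a\cot\alpha\ne b\cot\beta.
\end{equation}
In that case $\cos\alpha$ and $\cos\beta$ are not both zero, so \eqref{eq:P} can be solved. For a parallelogram the phases $\alpha,\beta$ coincide and $E=0$, so we must go one order further.

\begin{lem}\label{lem:third}
Let $a=b$ and $\alpha=\beta=1$, and let $f_1=\cos x+\cos2x$. There are trigonometric polynomials $G_2,G_3$ such that $f=\eps f_1$ and $G=\eps f_1+\eps^2G_2+\eps^3G_3$ give
\[
\phi=8m(1+m^2)\,a^{-2}\sin^4(1)\,\eps^3+O(\eps^4).
\]
\end{lem}
\begin{proof}
Write $M=M_a=M_b$, $\Delta=\Delta_a=\Delta_b$ and $\kappa=1+m^2$, and let $\langle\cdot\rangle$ denote the mean over a period. Since $\sin n\ne0$ for all integers $n\ge1$, the operator $\Delta$ is invertible on trigonometric polynomials of mean zero. We have $\phi_1=U_1=0$, $v_1=\Delta f_1$ and $mu_1-v_1=-\kappa v_1$. Choose $G_2$ with $\Delta G_2=\kappa v_1v_1'$. Then \eqref{eq:phi2} and \eqref{eq:expand} give
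\[
\phi_2=0,\qquad U_2=MG_2-\kappa v_1Mf_1'.
\]
Differentiating \eqref{eq:system} three times in $\eps$ shows that $\phi_3+\Delta G_3$ is a trigonometric polynomial independent of $G_3$. We can therefore choose $G_3$ so that $\phi_3$ is constant.

Since $\int v\,du=\int v\,dU$, the $\eps^3$ coefficient of \eqref{eq:area} reads $\phi_3=2m\langle v_1U_2'\rangle$. The operators $M$ and $\Delta$ commute, $M$ is symmetric, and $\Delta$ is skew. Thus
\[
\langle v_1U_2'\rangle=-\langle\Delta f_1'\cdot MG_2\rangle+\kappa\langle v_1v_1'Mf_1'\rangle
=\langle Mf_1'\cdot\Delta G_2\rangle+\kappa\langle v_1v_1'Mf_1'\rangle=2\kappa\langle v_1v_1'Mf_1'\rangle.
\]
By the identity $2\,Mh\cdot\Delta h=\Delta(h^2)$, this equals $\kappa\langle\Delta f_1\cdot\Delta(f_1'^2)\rangle$. Finally,
\[
f_1'^2=\tfrac52+2\cos x-\tfrac12\cos2x-2\cos3x-2\cos4x,\qquad \Delta\cos nx=-\tfrac2a\sin (n)\sin nx,
\]
so $\langle\Delta f_1\cdot\Delta(f_1'^2)\rangle=\frac2{a^2}\big(2\sin^2(1)-\frac12\sin^2(2)\big)=\frac4{a^2}\sin^4(1)$.
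\end{proof}

We end the section with one of the cases excluded from Theorem \ref{thm:strong}(i).

\begin{prop}\label{prop:exception}
Suppose $b=2|m|$. If $f,g$ are smooth $2\pi$-periodic functions with disjoint graphs, and their slopes are smaller than a constant depending only on $Q$, then the graphs admit a balanced inscription of $Q$ or of its mirror image.
\end{prop}
\begin{proof}
The two trapezoids share the vertices $\pm a/2$ and $i$, and their fourth vertices are $i\pm b$. As in Lemma \ref{lem:obstruction}, the equations
\[
y\pm\tfrac a2v=f(x\pm\tfrac a2u),\qquad y+u=g(x-v)
\]
have a unique solution for each $x$. It is smooth and periodic, and $u',v'$ are small. The fourth vertices are then $X_\pm+iY_\pm$, where $X_\pm=x-v\pm bu$ and $Y_\pm=y+u\pm bv$. Note that $X_\pm'>0$.

Suppose that neither function $\psi_\pm=Y_\pm-g(X_\pm)$ has a zero. Since $Y_++Y_-=2g(x-v)$, the sum $\psi_++\psi_-$ is nonnegative where $g(x-v)=\max g$ and nonpositive where $g(x-v)=\min g$. Hence $\psi_+$ and $\psi_-$ have opposite signs. This contradicts
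\[
\int\psi_+\,dX_+-\int\psi_-\,dX_-=2b\int\big((y+u)\,du+v\,(dx-dv)\big)=0,
\]
where the last equality comes from the first identity in \eqref{eq:two}, which uses only the equations involving $f$.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:defect}}]
Let $J\subset I$ be a compact interval. By Lemma \ref{lem:defect}, we can choose $0<\delta<\min_Jd$. Let $L$ be large. The open $\delta/2$-neighborhood of $K_k$ is connected, so it contains a simple polygonal arc that joins the lines $\re p=\pm L$ and otherwise lies strictly between them. Translate this arc by all multiples of $\ell=2L+1$, join consecutive copies by segments, and round the corners. We obtain a smooth embedded curve $\sigma_k$ of period $\ell$ in $\{|\im p|\le N+\delta\}$, whose part over $[-L+1,L-1]$ lies within $\delta$ of $K_k$.

By Lemma \ref{lem:defect}, the minimizers for $d_\sigma(x)$ with $x\in J$, and the points of $\sigma_k$ nearest to their vertices, lie in a bounded set independent of $L$. For large $L$ we therefore have $d_\sigma\ge d-\delta>0$ on $J$. Propositions \ref{prop:upper} and \ref{prop:lower} give
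\[
\int_J(d-\delta)\le2a(1+b^{-2})(N+\delta)^2.
\]
Let $\delta\to0$, and then exhaust $I$ by such intervals $J$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\emph{(1) implies (2).} After passing to a subsequence, assume $t_n\to+\infty$; the other case is symmetric. Suppose that the positions of the inscriptions are bounded above. By Theorem \ref{thm:defect}, $d$ is integrable on a right half-line. Since it is Lipschitz, $d(x)\to0$ as $x\to+\infty$. Fix any $x$, and translate a minimizer for $d(x+t_n)$ by $-t_n$. By Lemma \ref{lem:defect}, a subsequence of these quadruples converges. By recurrence, the limit has $p_1,p_2\in K_1$ and $p_3,p_4\in K_2$. So every $x$ is the position of an inscription, a contradiction.

\emph{(2) implies (3).} Take $t_n=n\ell$.

\emph{(1) implies (4).} Let $(\gamma_1,\gamma_2)$ be such a pair. We already know that it has an inscription, say at position $x_0$. Suppose that all others are its translates by $\ell\Z$. Then $d>0$ on $J=[x_0+\ell/3,\,x_0+2\ell/3]$.

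A Jordan curve in a Riemannian manifold has arbitrarily fine simple piecewise geodesic interpolations \cite{BG}. Apply this in the flat cylinder $\C/\ell\Z$ and round the corners. We obtain smooth embedded periodic curves $\sigma_k^n$ that converge uniformly to $\gamma_k$ as parametrized curves and have bounded length per period. Their defects converge uniformly to $d$. If $c^n_\pm$ are the spectral invariants of the associated functions $S_1$, then Proposition \ref{prop:lower} gives
\begin{equation}\label{eq:gap}
\liminf_{n\to\infty}\,(c_+^n-c_-^n)\ge\frac1a\int_Jd>0.
\end{equation}

By (S1) and Lemma \ref{lem:crit}, each $c^n_\pm$ is the value of \eqref{eq:action} on a quadruple inscribed in $(\sigma_1^n,\sigma_2^n)$. We may take its position in $[x_0-\ell/2,\,x_0+\ell/2]$. These quadruples are bounded, and any subsequential limit is a balanced inscription in $(\gamma_1,\gamma_2)$. Hence both sequences converge to the inscription at $x_0$. Since each $\gamma_k$ is a proper embedding, the curve parameters of the vertices converge too. Uniform convergence with bounded length implies that the integrals in \eqref{eq:action} converge to the corresponding Stieltjes integrals along $\gamma_k$. So $c_+^n$ and $c_-^n$ have the same limit, contradicting \eqref{eq:gap}.

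\emph{Each of (3) and (4) implies (1).} Let $m\ne0$. If $a<b$, choose $0<D<2\pi/b$. The function $t\mapsto t\cot(tD/2)$ is strictly decreasing on $(0,b]$, so the phases $(aD/2,\,bD/2,\,mD)$ satisfy \eqref{eq:nondeg}, and we take $f,G$ from Lemma \ref{lem:second}. If $a=b$, choose $D=2/a$ and take $f,G$ from Lemma \ref{lem:third}. In either case put $g(x)=G(x-mD)$. For all small $\eps>0$, the graphs of $f$ and $D+g$ are disjoint and $\phi$ has no zero. By Lemma \ref{lem:obstruction}, they admit no balanced inscription of $Q$.
\end{proof}

To see that the count in (4) is optimal, take the real axis and the graph of $D+\eps\cos x$, where $D>0$, $\sin(bD/2)\ne0$, and $\eps>0$ is small. An inscription of $Q(a,b,0)$ has $z=x$ and $w=u$ real, with $u=D+\eps\cos(x\pm bu/2)$ for both signs. This forces $\sin x=0$, and each such $x$ determines a unique $u$.

\begin{proof}[\textbf{Proof of Corollary \ref{cor:periods}}]
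Let the periods be $\ell_1$ and $\ell_2$. By Dirichlet's approximation theorem there are $t_n\to\infty$ in $\ell_1\Z$ with $\dist(t_n,\ell_2\Z)\to0$. So the pair is recurrent, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:strong}}]
In each part, $\gamma_1$ and $\gamma_2$ are the graphs of $f$ and $D+g$, where $f$ and $G=g(\cdot+\mu)$ come from Lemma \ref{lem:second} with $\eps>0$ small.

(i) Take $D=n\pi/|m|$ with $n\in\{1,2\}$. The phases for $Q$ and its mirror image are $(n\alpha_0,n\beta_0,\pm n\pi)$, where $\alpha_0=\pi a/(2|m|)$ and $\beta_0=\pi b/(2|m|)$. The two values of $\mu$ agree modulo $2\pi$, and $R$ depends only on $m^2$. So the same $f,g$ satisfy the hypotheses of Lemma \ref{lem:second} for both trapezoids, and it remains to arrange \eqref{eq:nondeg}.

By hypothesis, $\sin\alpha_0$ and $\sin\beta_0$ are nonzero, and $\cos\alpha_0,\cos\beta_0$ are not both zero. If $a\cot\alpha_0\ne b\cot\beta_0$, take $n=1$. Otherwise the common value $c$ is nonzero. Then $\sin2\alpha_0$ and $\sin2\beta_0$ are nonzero, and
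\[
2a\cot2\alpha_0=c-a^2/c\ne c-b^2/c=2b\cot2\beta_0,
\]
so $n=2$ works.

(ii) When the slopes are small, the angle between any two chords of the graphs is less than the least nonzero angle between two lines spanned by vertices of $Q$. A similar copy of $Q$ in $\gamma_1\cup\gamma_2$ then cannot have three vertices on one graph. It has two on each, and these span parallel lines. Since $a\ne b$, they span the bases. The half-turn $p\mapsto m+i-p$ takes $Q(a,b,m)$ to $Q(b,a,m)$ and exchanges the bases. It therefore suffices to make $\phi$ nowhere zero for both $(a,b,m)$ and $(b,a,m)$.

Put $\rho=b/a$. The function $\rho\sin t-|\sin\rho t|$ is positive at $\pi/2$, and it is negative at $\pi$ because $\rho\notin\Z$. Let $\alpha\in(\pi/2,\pi)$ be a zero, and set $\beta=\rho\alpha$ and $D=2\alpha/a$. Then $B=\tau A\ne0$ with $\tau=\pm1$. Also $|\cos\alpha|\ne|\cos\beta|$, since $|\sin\beta|>|\sin\alpha|$. It follows that $E=A(\cos\beta-\tau\cos\alpha)$ and $A\cos\alpha+B\cos\beta=A(\cos\alpha+\tau\cos\beta)$ are nonzero. Choose
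\[
P_1=-P_2=\frac{R}{4(A\cos\alpha+B\cos\beta)}.
\]
Exchanging $(a,\alpha)$ with $(b,\beta)$ exchanges $A$ with $B$, changes the sign of $E$, and preserves $R$ and \eqref{eq:P}. Since $\eps B=(\tau\eps)A$ and $\eps A=(\tau\eps)B$, Lemma \ref{lem:second} applies to the same $f,G$ after the exchange, with $\tau\eps$ in place of $\eps$. The two functions $\phi$ are thus $\pm2mABE\,\eps^2+O(\eps^3)$, and neither has a zero.

(iii) We must now exclude the four types $(a,b,\pm m)$ and $(b,a,\pm m)$, with phases $(\alpha,\beta,\pm\mu)$ and $(\beta,\alpha,\pm\mu)$ respectively. Keep $\alpha,\beta,f,G$ from (ii), but take $\mu=0$ and $g=G$. For a fixed small $\eps$, none of the four functions $\phi$ has a zero, by Lemma \ref{lem:second}. By continuity, this remains true for the same $f,g$ when $(\alpha,\beta,0)$ is replaced by any nearby point of $(\R/2\pi\Z)^3$.

Every integer relation $n_1a/2+n_2b/2+n_3m=0$ has $n_3=0$ by hypothesis, so it is also satisfied by $(\alpha,\beta,0)$. By Kronecker's theorem, there are arbitrarily large $D$ for which $(aD/2,\,bD/2,\,mD)$ is as close as we like to $(\alpha,\beta,0)$ modulo $2\pi$. For such $D$, the graphs of $f$ and $D+g$ contain no similar copy of $Q$.
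\end{proof}

\end{document}
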